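\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\Sn}{{\mathbb S}_\nu}
\newcommand{\Sk}{{\mathbb S}_\kappa}
\newcommand{\T}{{\mathbb T}_\nu}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\E}{{\mathcal E}_0}
\newcommand{\DE}{{\mathcal D}_0}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Mes}{{\mathcal M}}
\newcommand{\Om}{\Omega}
\newcommand{\sro}{\sqrt{\rho}}
\newcommand{\srn}{\sqrt{\rho_n}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Kb}{\overline{K}}

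\title[Quantum Navier-Stokes by damping the effective velocity]
{Global Weak Solutions to the Quantum Navier-Stokes Equation by Damping the Effective Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lacroix-Violet and Vasseur on the existence and stability of renormalized solutions to the compressible quantum Navier-Stokes equation, including the classical case and the semi-classical limit. We use a Galerkin method in the effective velocity, with a single drag force. One entropy identity provides the uniform estimates, and the heat kernel keeps the approximate density between two positive constants. Renormalization then reduces to the ordinary chain rule. The proof needs no cold pressure, hyperviscosity, higher order capillarity, density cut-off or commutator estimate.
\end{abstract}

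\maketitle

\section{Introduction}

The quantum Navier-Stokes equation describes a viscous fluid subject to the Bohm potential. Brull and M\'ehats \cite{BM} derived it from a collisional Wigner equation. On the torus $\Om=\R^d/\mathbb Z^d$, with $d=2$ or $3$, it takes the form
\begin{equation}\label{eq_system}
\begin{split}
&\rho_t+\Dv(\rho u)=0,\\
&(\rho u)_t+\Dv(\rho u\otimes u)+\nabla\rho^\gamma-2\Dv(\sqrt{\nu\rho}\,\Sn+\sqrt{\kappa\rho}\,\Sk)=\sro f+\sqrt\kappa\Dv(\sro\,\M),
\end{split}
\end{equation}
with $(\rho,\rho u)=(\rho_0,\rho_0u_0)$ at $t=0$. Here $\gamma>1$, $\nu>0$ and $\kappa\ge0$, while the vector field $f$ and the matrix field $\M$ are given. Our conventions are $[\nabla u]_{jk}=\partial_ju_k$ and $[\Dv A]_k=\partial_jA_{jk}$, with summation on repeated indices.

Following \cite{LV}, we write the stresses in a way that allows vacuum. The tensor $\Sn$ is the symmetric part of a matrix field $\T$ such that
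\begin{equation}\label{eq_viscous}
\sqrt{\nu\rho}\,[\T]_{jk}=\nu\partial_j(\rho u_k)-2\nu\sro u_k\,\partial_j\sro,
\end{equation}
and
\begin{equation}\label{eq_quantum}
\Sk=\sqrt\kappa\,\big(\nabla^2\sro-4\nabla\rho^{1/4}\otimes\nabla\rho^{1/4}\big),
\end{equation}
with $\Sk=0$ if $\kappa=0$. For smooth functions with $\rho>0$, this means that $\T=\sqrt{\nu\rho}\,\nabla u$ and $2\sqrt{\kappa\rho}\,\Sk=\kappa\rho\nabla^2\ln\rho$.

The energy and the entropy of Bresch and Desjardins \cite{BD,BDL} formally control
\begin{align*}
\E&=\int_\Om\Big(\rho\frac{|u|^2}{2}+(2\kappa+4\nu^2)|\nabla\sro|^2+\rho^\gamma\Big)dx,\\
\DE&=\int_\Om\Big(\nu|\nabla\rho^{\gamma/2}|^2+\nu\kappa\big(|\nabla\rho^{1/4}|^4+|\nabla^2\sro|^2\big)+|\T|^2\Big)dx.
\end{align*}
We measure the data by
$$
M_0=\E(\rho_0,u_0)+\|f\|^2_{L^1(\R^+;L^2(\Om))}+\Big(\nu+\frac\kappa\nu\Big)\|\M\|^2_{L^2(\R^+\times\Om)}.
$$

These quantities do not prevent $\rho u\otimes u$ from concentrating. Lacroix-Violet and Vasseur \cite{LV} get around this by renormalizing the velocity. Put
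$$
\Sigma=2\sqrt\nu\,\Sn+2\sqrt\kappa\,\Sk+\sqrt\kappa\,\M,\qquad F=\sro f-2\rho^{\gamma/2}\nabla\rho^{\gamma/2}.
$$
For $\vfi\in W^{2,\infty}(\R^d)$, with gradient $\vfi'$ and Hessian $\vfi''$, define distributions $R_\vfi$ and $\Rb_\vfi$ by
\begin{gather}
\partial_t(\rho\vfi(u))+\Dv(\rho u\vfi(u))=\Dv(\sro\,\Sigma\vfi'(u))+F\cdot\vfi'(u)+R_\vfi,\label{eq_ren1}\\
\sqrt{\nu\rho}\,\vfi_i'(u)[\T]_{jk}=\nu\partial_j(\rho\vfi_i'(u)u_k)-2\nu\sro u_k\vfi_i'(u)\,\partial_j\sro+[\Rb_\vfi]_{ijk}.\label{eq_ren2}
\end{gather}
A solution is renormalized if these remainders are measures with
\begin{equation}\label{eq_K}
\|R_\vfi\|_{\Mes(Q_T)}\le K(T)\|\vfi''\|_{L^\infty},\qquad \|\Rb_\vfi\|_{\Mes(Q_T)}\le \Kb(T)\|\vfi''\|_{L^\infty},
\end{equation}
where $Q_T=(0,T)\times\Om$. We write $K(T)$ and $\Kb(T)$ for the best constants, $0<T\le\infty$. Definition \ref{def_sol} gives the details. Our purpose is a short proof of the main result of \cite{LV}, which is Theorem 1.1 there.

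\begin{theo}\label{theo_main}
\begin{enumerate}
\item There is a constant $C_*$, depending only on $\gamma$, with the following property. For all $\nu>0$, $\kappa\ge0$ and all data with $M_0<\infty$, system \eqref{eq_system} has a renormalized solution such that
\begin{gather}
\sup_{t\ge0}\E(t)+\int_0^\infty\DE(t)\,dt\le C_*M_0,\label{eq_bound1}\\
K(\infty)\le C_*\Big(1+\frac{\sqrt\kappa}{\nu}\Big)M_0,\qquad \Kb(T)\le C_*\sqrt{\nu T}\,M_0\quad\text{for all }T>0.\label{eq_bound2}
\end{gather}
It satisfies
\begin{equation}\label{eq_spaces}
\begin{aligned}
\rho&\in C^0(\R^+;L^p(\Om)),&&1\le p<\max(3,\gamma),\\
\rho u&\in C^0(\R^+;L^q(\Om)\text{-weak}),&&q=\tfrac32\text{ and }q=\tfrac{2\gamma}{\gamma+1}.
\end{aligned}
\end{equation}
\item Every renormalized solution is a weak solution for the same data.
\item Let $\nu_n\to\nu>0$ and $\kappa_n\to\kappa\ge0$. Take data $(\rho_{0,n},u_{0,n},f_n,\M_n)$ with $M_0$ bounded and with $t\mapsto\|f_n(t)\|_{L^2}$ uniformly integrable on bounded intervals. Let $(\rho_n,u_n)$ be corresponding renormalized solutions. Assume that $\sup_t\E$, $\int_0^\infty\DE\,dt$ and, for each $T<\infty$, $K(T)$ and $\Kb(T)$ are bounded in $n$, as they are for the solutions in (1). Then a subsequence converges to a renormalized solution $(\rho,u)$ for the parameters $\nu,\kappa$ and the weak limits of the data, in the following sense:
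\begin{itemize}
\item $\rho_n\to\rho$ and $\rho_nu_n\to\rho u$ in the spaces \eqref{eq_spaces}, locally uniformly in time;
\item $\mathbb T_{\nu,n}\to\T$ weakly in $L^2(\R^+\times\Om)$;
\item $\srn\,\vfi(u_n)\to\sro\,\vfi(u)$ strongly in $L^p(Q_T)$, for all $\vfi\in W^{2,\infty}(\R^d)$, $1\le p<6$ and $T<\infty$.
\end{itemize}
The quantities $\E(t)$, $\int_0^\infty\DE\,dt$, $K(T)$ and $\Kb(T)$, $T\le\infty$, are lower semicontinuous along this subsequence.
\end{enumerate}
\end{theo}

Part (3), with fixed data and $\kappa_n\to0$, gives the semi-classical limit.

\begin{coro}
Fix $\nu>0$ and data with $M_0<\infty$. Let $(\rho_\kappa,u_\kappa)$, $0<\kappa\le1$, be renormalized solutions satisfying \eqref{eq_bound1} and \eqref{eq_bound2}. Along some sequence $\kappa\to0$, they converge as in (3) to a renormalized solution of \eqref{eq_system} with $\kappa=0$ and the same data.
\end{coro}

\begin{rem}\label{rem_statement}
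We have corrected the statement printed in \cite{LV} in three places.

(a) There, the bounds in \eqref{eq_bound1} carry no constant, $M_0$ is linear in the norms of $f$ and $\M$, and the constant for the remainders is called universal. The appendix of \cite{LV} actually derives quadratic bounds, with constants depending on $\nu$ and $\kappa$. We state them in that form and make the dependence explicit. The squares are needed, as $\rho=1$, $u=\int_0^tf(s)\,ds$ shows. The admissible data are the same.

(b) The bound on $\Rb_\vfi$ is printed with $T=\infty$. The formula for $\Rb_\vfi$ in \cite[Section 3]{LV}, like ours, is only square integrable in time, and the global bound fails even for smooth solutions. Indeed, for $\kappa>0$ the shear flow $\rho=1$, $u=(1+(1+t)^{-1}\sin2\pi x_2)e_1$ solves \eqref{eq_system} with $f=0$ and some $\M\in L^2(\R^+\times\Om)$. If $\vfi(y)=|y|^2/2$ for $|y|\le3$, then $[\Rb_\vfi]_{121}=-\nu u_1\partial_2u_1$ has infinite mass on $\R^+\times\Om$. Parts (2) and (3) apply in particular to solutions that do satisfy the global bound, and (3) preserves a uniform such bound.

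(c) In (3) we spell out the uniform bounds on the solutions and the hypothesis on $f_n$. The proof in \cite{LV} uses the former, and uses weak convergence of $f_n$ in $L^2$, which implies the latter. Some such hypothesis is necessary: take $\rho_n=1$ and $u_n=\int_0^tf_n$ with $f_n=n\mathbf 1_{[1,1+1/n]}(t)e_1$.
\end{rem}

For $\kappa=0$, Mellet and Vasseur \cite{MV} proved stability under an extra logarithmic moment of the velocity. Solutions were then constructed by Li and Xin \cite{LX} and by Vasseur and Yu \cite{VY2}. For $\kappa>0$, J\"ungel \cite{J} obtained solutions with test functions weighted by the density, and Gisclon and Lacroix-Violet \cite{GL} treated a system with cold pressure. Antonelli and Spirito \cite{AS1} and L\"u, Zhang and Zhong \cite{LZZ} built smooth approximations under restrictions on $\kappa/\nu$ and, for $d=3$, on $\gamma$.

\vskip0.3cm
The proof in \cite{LV} starts from the solutions of Vasseur and Yu \cite{VY1}, which require $\kappa>0$ and the two drag forces $r_0u$ and $r_1\rho|u|^2u$. These come from a Galerkin scheme with four further regularizations: a diffusion of the density, a hyperviscosity, a cold pressure $\rho^{-10}$ and a force $\rho\nabla\Delta^9\rho$. The BD entropy is recovered, with error terms, only after the Galerkin limit. Since the resulting density may vanish or be unbounded, renormalization then requires a cut-off in $\rho$ and DiPerna-Lions commutator estimates. The extensions \cite{AS2,BVY,JP} to other viscosities and capillarities rely on several layers of the same kind.

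\vskip0.3cm
We replace all of this by one term. Let $w=u+\nu\nabla\ln\rho$ be the effective velocity. We add the force $-\eps|w|^4w$ to the momentum equation, and we ask that $w$, rather than $u$, belong to the Galerkin space. Then $w$ is an admissible test function, and one exact identity bounds $\E$, $\DE$ and $\eps\iint|w|^6$. In terms of $w$, the unmodified continuity equation is
$$
\rho_t+\Dv(\rho w)=\nu\Delta\rho.
$$
Since $6>d+2$, the bound on the drift keeps $\rho$ away from $0$ and $\infty$, uniformly in the Galerkin dimension. For such a density we can divide the momentum equation by $\rho$ and apply the chain rule. Finally, the drag tends to zero in $L^1$ with $\eps$, so the stability argument needed for (3) also removes it. The case $\kappa=0$ requires no separate treatment. We obtain neither the energy and BD inequalities separately nor the intermediate theorem of \cite{LV} on the system with $r_0$ and $r_1$; Theorem \ref{theo_main} involves neither.

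\vskip0.3cm
Most ingredients are known. Galerkin schemes in an effective velocity appear in \cite{J,GL,BDZ}. Our entropy is the $\kappa$-entropy of Bresch, Desjardins and Zatorska \cite{BDZ}, with mixing parameter $1/2$ and the capillary energy added. A damping that involves an effective velocity is one of the many regularizing terms in \cite{LZZ}. Two-sided bounds for a subcritical drift are classical \cite{Ar}, and control of the density through the effective velocity is central to the recent theory of strong solutions \cite{HMZ,GHL}. Renormalization in the velocity comes from \cite{VY2,LV}, and Section \ref{sec_weak} and the stability argument of Section \ref{sec_stab} are streamlined versions of those in \cite{LV}. What we believe to be new is the observation that a single drag on $w$ makes every other regularization unnecessary, both for the construction and for the renormalization. No result of the papers cited above is used without proof.

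\section{Preliminary results and main ideas}\label{sec_prelim}

We abbreviate $L^p(0,T;X(\Om))$ to $L^pX$. As $d\le3$, we have
\begin{equation}\label{eq_sobolev}
H^1(\Om)\subset L^6(\Om),\qquad L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q_T).
\end{equation}
It is convenient to allow an extra force $g$, integrable on every $Q_T$ with $T<\infty$. The momentum equation becomes
\begin{equation}\label{eq_momentum}
(\rho u)_t+\Dv(\rho u\otimes u)=\Dv(\sro\,\Sigma)+F+g,
\end{equation}
and $F+g$ replaces $F$ in \eqref{eq_ren1}. System \eqref{eq_system} is the case $g=0$.

\begin{defi}\label{def_sol}
Let $\rho\ge0$, $u$ and $\T$ satisfy $\E\in L^\infty(\R^+)$ and $\DE\in L^1(\R^+)$, with $u=0$ on $\{\rho=0\}$. Assume that $\rho_t+\Dv(\rho u)=0$ in $\mathcal D'(\R^+\times\Om)$, and that $(\rho,\rho u)(t)\to(\rho_0,\rho_0u_0)$ in $\mathcal D'(\Om)$ as $t\to0$. We call $(\rho,u)$
\begin{itemize}
\item a \emph{weak solution} if \eqref{eq_viscous} and \eqref{eq_momentum} hold in the sense of distributions;
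\item a \emph{renormalized solution} if \eqref{eq_K} holds for all $\vfi\in W^{2,\infty}(\R^d)$, with $K(T)$ and $\Kb(T)$ finite for every finite $T$.
\end{itemize}
\end{defi}

We will use the following semicontinuity property. Let $(\rho_n,u_n)$ be functions of $x$ with $\E$ bounded, such that $(\rho_n,\rho_nu_n)\to(\rho,m)$ in $\mathcal D'(\Om)$. The parameters may vary, with $\nu_n\to\nu>0$ and $\kappa_n\to\kappa$. Then
\begin{equation}\label{eq_lsc}
m=\rho u\ \text{ for some }u,\qquad \E(\rho,u)\le\liminf_n\E(\rho_n,u_n).
\end{equation}
Indeed, $\srn\to\sro$ weakly in $H^1$ and strongly in $L^2$. If $z$ is a weak limit of $\srn u_n$ in $L^2$, then $m=\sro z$ and $\sro u=z\mathbf 1_{\{\rho>0\}}$.

For a weak solution, $\rho$ and $\rho u$ have representatives that are continuous in time with values in $\mathcal D'(\Om)$. We always choose these. By \eqref{eq_lsc}, the bound on $\E$ then holds at every time.

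\subsection{The approximate system}
Let $X_N$ be the space of $\R^d$-valued trigonometric polynomials of degree at most $N$. We call the data \emph{regular} if $\rho_0$ is smooth and positive, $f$ and $\M$ are smooth and compactly supported in time, and $w_0=u_0+\nu\nabla\ln\rho_0$ is a trigonometric polynomial.

Fix regular data, $\eps>0$, and $N$ such that $w_0\in X_N$. We look for $\rho>0$ and $w(t)\in X_N$, starting from $(\rho_0,w_0)$. With
$$
v=\nabla\ln\rho,\qquad u=w-\nu v,\qquad\T=\sqrt{\nu\rho}\,\nabla u,
$$
the equations are
\begin{gather}
\rho_t+\Dv(\rho w)=\nu\Delta\rho,\label{eq_G1}\\
\int_\Om\Big((\rho u)_t+\Dv(\rho u\otimes u)-\Dv(\sro\,\Sigma)-F+\eps|w|^4w\Big)\cdot\zeta\,dx=0\quad\text{for all }\zeta\in X_N.\label{eq_G2}
\end{gather}
Equation \eqref{eq_G1} is exactly $\rho_t+\Dv(\rho u)=0$. Its gradient is
\begin{equation}\label{eq_v}
(\rho v)_t+\Dv(\rho u\otimes v)=-\Dv(\rho\nabla u^{\mathsf T}).
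\end{equation}
We have $\sro\,\Sigma=\nu\rho(\nabla u+\nabla u^{\mathsf T})+\kappa\rho\nabla v+\sqrt{\kappa\rho}\,\M$. Adding $\nu$ times \eqref{eq_v} shows that, given \eqref{eq_G1}, equation \eqref{eq_G2} is equivalent to
\begin{equation}\label{eq_G3}
\begin{split}
&\int_\Om\rho(w_t+u\cdot\nabla w)\cdot\zeta\,dx+\int_\Om\big(\nu\rho\nabla u+\kappa\rho\nabla v+\sqrt{\kappa\rho}\,\M\big):\nabla\zeta\,dx\\
&\qquad\qquad=\int_\Om\big(F-\eps|w|^4w\big)\cdot\zeta\,dx\qquad\text{for all }\zeta\in X_N.
\end{split}
\end{equation}
In the appendix we take $\zeta=w$, and find that any smooth solution on $[0,T)$ satisfies
\begin{equation}\label{eq_apriori}
\sup_{t<T}\E(t)+\int_0^T\DE\,dt+\eps\int_{Q_T}|w|^6\le C_\gamma M_0,
\end{equation}
where $C_\gamma$ depends only on $\gamma$.

\subsection{Bounds on the density}
The next lemma is the reason for the drag force.

\begin{lemm}\label{lemm_density}
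Let $T<\infty$, and let $\rho>0$ and $w$ be smooth solutions of \eqref{eq_G1} on $[0,T)\times\Om$. Then $\|\ln\rho\|_{L^\infty(Q_T)}$ is bounded in terms of $\nu$, $T$, $\|\ln\rho_0\|_{L^\infty}$ and $\|w\|_{L^6(Q_T)}$ only.
\end{lemm}

\begin{proof}
Let $P_t=e^{\nu t\Delta}$. For $d\le3$ and $0<t\le T$, the heat kernel gives
$$
\|P_t\Dv h\|_{L^\infty}\le Ct^{-3/4}\|h\|_{L^6},\qquad\|P_th\|_{L^\infty}\le Ct^{-1/2}\|h\|_{L^3}.
$$
Note that $t^{-3/4}\in L^{6/5}(0,T)$ and $t^{-1/2}\in L^{3/2}(0,T)$. Duhamel's formula
\begin{equation}\label{eq_duhamel}
\rho(t)=P_t\rho_0-\int_0^tP_{t-s}\Dv(\rho w)(s)\,ds
\end{equation}
and H\"older's inequality in time yield
$$
\|\rho(t)\|_{L^\infty}^6\le C\|\rho_0\|_{L^\infty}^6+C\int_0^t\|w(s)\|_{L^6}^6\|\rho(s)\|_{L^\infty}^6\,ds.
$$
The upper bound follows from Gronwall's lemma. For the lower bound, $\ell=\ln\rho$ satisfies
$$
\ell_t-\nu\Delta\ell=-\Dv w-w\cdot\nabla\ell+\nu|\nabla\ell|^2\ \ge\ -\Dv w-\frac{|w|^2}{4\nu}.
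$$
Since $P_t$ preserves positivity, Duhamel's formula and H\"older's inequality give
$$
\ell\ge\min\ln\rho_0-C\|w\|_{L^6(Q_T)}-C\|w\|^2_{L^6(Q_T)}.\qedhere
$$
\end{proof}

\begin{prop}\label{prop_galerkin}
System \eqref{eq_G1}--\eqref{eq_G2} has a global smooth solution, and it satisfies \eqref{eq_apriori} with $T=\infty$. For each $T<\infty$, $\|\ln\rho\|_{L^\infty(Q_T)}$ is bounded independently of $N$.
\end{prop}

\begin{proof}
The form $\int\rho\,\zeta\cdot\zeta'\,dx$ is positive definite on $X_N$. So \eqref{eq_G3} can be written $w_t=\Phi(t,\rho,w)$, where $\Phi$ is smooth in $t$, and is Lipschitz in $(\rho,w)\in C^2(\Om)\times X_N$ as long as
\begin{equation}\label{eq_cont}
\|\rho\|_{C^2}+\|\ln\rho\|_{L^\infty}+\|w\|_{X_N}
\end{equation}
is bounded. Moreover $\|P_t\Dv h\|_{C^k}\le Ct^{-1/2}\|h\|_{C^k}$ for every $k$. Hence the contraction principle in $C^0([0,\tau];C^2(\Om)\times X_N)$, applied to \eqref{eq_duhamel} and $w=w_0+\int_0^t\Phi$, gives a local solution, which continues while \eqref{eq_cont} stays bounded. The linear equation \eqref{eq_duhamel} propagates every $C^k$ norm, so the solution is smooth in $x$, and then in $t$ by the equations.

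Suppose that it exists on $[0,T)$ with $T<\infty$. By \eqref{eq_apriori} and Lemma \ref{lemm_density}, $\ln\rho$ is bounded there, independently of $N$. The bound on $\E$ then controls $w$ in $L^\infty L^2$, hence in any norm of $X_N$. Now \eqref{eq_duhamel} gives
$$
\|\rho(t)\|_{C^2}\le C+C\int_0^t(t-s)^{-1/2}\|\rho(s)\|_{C^2}\,ds,
$$
and $\|\rho\|_{C^2}$ is bounded by the same H\"older and Gronwall argument as above. Thus the solution extends beyond $T$.
\end{proof}

\section{From weak solutions to renormalized solutions away from vacuum}\label{sec_chain}

When $\ln\rho$ is bounded, the remainders can be computed directly.

\begin{lemm}\label{lemm_chain}
Let $(\rho,u)$ be a weak solution with force $g$. Assume that, for every $T<\infty$, $\ln\rho\in L^\infty(Q_T)$, $u\in L^2H^1$ and $\T=\sqrt{\nu\rho}\,\nabla u$. Then, for $\vfi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq_remainders}
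R_\vfi=-\frac1{\sqrt\nu}\,\Sigma_{jk}\,\vfi''_{kl}(u)[\T]_{jl},\qquad[\Rb_\vfi]_{ijk}=-\sqrt{\nu\rho}\,u_k\,\vfi''_{il}(u)[\T]_{jl}.
\end{equation}
\end{lemm}

\begin{proof}
Fix $T<\infty$. We have $\rho\in L^\infty H^1$ and $u\in L^2L^6$. The second formula is the product rule for $\partial_j(\rho\vfi'_i(u)u_k)$. For the first one, note that
$$
\rho_t=-\rho\Dv u-u\cdot\nabla\rho\in L^2L^{3/2}.
$$
Both $h=\rho$ and $h=1/\rho$ therefore satisfy $h\in L^\infty(Q_T)\cap L^2H^1$ and $h_t\in L^2L^{3/2}$. For such an $h$, and for $z\in L^2L^3$, $B\in L^2(Q_T)$ and $c\in L^1(Q_T)$,
\begin{equation}\label{eq_product}
z_t=\Dv B+c\quad\Longrightarrow\quad(hz)_t=\Dv(hB)+hc-\nabla h\cdot B+h_tz.
\end{equation}
To check this, test the equation on $z$ with $\psi h^\delta$, where $\psi\in C_c^\infty(Q_T)$ and $h^\delta$ is a space-time mollification of $h$. Locally in time, $h^\delta\to h$ in $L^2H^1$ and boundedly almost everywhere, and $h^\delta_t\to h_t$ in $L^2L^{3/2}$. So every term converges.

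Put $A=\sro\,\Sigma\in L^2(Q_T)$ and $b=F+g\in L^1(Q_T)$. The momentum equation reads
$$
(\rho u)_t=\Dv A+b+\rho_tu-\rho u\cdot\nabla u,
$$
and its last two terms are in $L^1(Q_T)$. Apply \eqref{eq_product} with $h=1/\rho$ to the components of $\rho u$. The terms containing $\rho_t$ cancel, and we get
$$
u_t=\Dv\frac A\rho+c,\qquad c=\frac b\rho-u\cdot\nabla u+\frac{\nabla\rho\cdot A}{\rho^2}\in L^1(Q_T).
$$
Mollify this equation and multiply it by $\vfi'(u^\delta)$. Locally in time and along a subsequence, $\vfi'(u^\delta)\to\vfi'(u)$ in $L^2H^1$ and boundedly almost everywhere. Hence
$$
\partial_t\vfi(u)=\Dv\frac{A\vfi'(u)}\rho-\frac{A:\nabla[\vfi'(u)]}\rho+c\cdot\vfi'(u).
$$
Finally, apply \eqref{eq_product} with $h=\rho$ and $z=\vfi(u)$. The terms containing $\nabla\rho\cdot A$ cancel, which leaves
$$
\partial_t(\rho\vfi(u))=\Dv(A\vfi'(u))-A:\nabla[\vfi'(u)]+b\cdot\vfi'(u)+\rho_t\vfi(u)-\rho u\cdot\nabla[\vfi(u)].
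$$
The last two terms add up to $-\Dv(\rho u\vfi(u))$. So $R_\vfi=-A:\nabla[\vfi'(u)]$, as claimed.
\end{proof}

\section{From renormalized solutions to weak solutions}\label{sec_weak}

One truncation proves part (2) of Theorem \ref{theo_main} and also reduces Definition \ref{def_sol} to compactly supported $\vfi$.

\begin{lemm}\label{lemm_trunc}
Let $\E\in L^\infty(\R^+)$, $\DE\in L^1(\R^+)$ and $0<T\le\infty$. Suppose that one of the inequalities \eqref{eq_K} holds, with a finite constant, for all $\vfi\in C_c^\infty(\R^d)$. Then it holds with the same constant for every $\vfi\in C^1(\R^d)$ such that $\vfi'\in W^{1,\infty}(\R^d)$.
\end{lemm}

\begin{proof}
Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near the origin and a mollifier $\eta_\delta$. Set $\vfi_n(y)=\chi(y/n)\,(\eta_{1/n}*\vfi)(y)$. Since $\vfi$ grows at most linearly,
$$
|\vfi_n(y)|\le C(1+|y|),\qquad|\vfi_n'|\le C,\qquad\|\vfi_n''\|_{L^\infty}\le\|\vfi''\|_{L^\infty}+C/n,
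$$
and $\vfi_n\to\vfi$, $\vfi_n'\to\vfi'$ pointwise. Tested against a fixed test function, \eqref{eq_ren1} and \eqref{eq_ren2} express $R_{\vfi_n}$ and $\Rb_{\vfi_n}$ as integrals. Their integrands are dominated by a multiple of the locally integrable function
$$
\rho+\rho|u|^2+\sro\,(|\Sigma|+|\T|)+|\sro u||\nabla\sro|+|F|+|g|.
$$
By dominated convergence, $R_{\vfi_n}\to R_\vfi$ and $\Rb_{\vfi_n}\to\Rb_\vfi$ as distributions. Total variation on the open set $Q_T$ is lower semicontinuous under this convergence.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{theo_main}]
Apply Lemma \ref{lemm_trunc} to $\vfi(y)=y_i$. As $\vfi''=0$, both remainders vanish. Then \eqref{eq_ren1} is the $i$-th component of \eqref{eq_momentum}, and \eqref{eq_ren2} is \eqref{eq_viscous}. This holds for any force $g$.
\end{proof}

\section{Stability and existence of renormalized solutions}\label{sec_stab}

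The following lemma serves for the Galerkin limit, for the limit $\eps\to0$, and for part (3).

\begin{lemm}\label{lemm_compact}
Let $\nu_n\to\nu>0$ and $\kappa_n\to\kappa\ge0$. Let $(\rho_n,u_n,\mathbb T_{\nu,n})$ satisfy the continuity equation and \eqref{eq_viscous}, with $\sup_t\E+\int_0^\infty\DE\,dt$ bounded. Assume that, for each trigonometric polynomial $\zeta$, the functions $t\mapsto\int\rho_nu_n\cdot\zeta\,dx$ are equicontinuous on bounded intervals. Then there is $(\rho,u,\T)$ such that, along a subsequence and for all $T<\infty$:
\begin{enumerate}
\item[(i)] $\rho_n\to\rho$ and $\rho_nu_n\to\rho u$ in the spaces \eqref{eq_spaces}, uniformly on $[0,T]$.
\item[(ii)] $u_n\to u$ almost everywhere on $\{\rho>0\}$. For every bounded continuous $H$, we have $\srn H(u_n)\to\sro H(u)$ in $L^p(Q_T)$ for $p<6$, and $\rho_n^{\gamma/2}H(u_n)\to\rho^{\gamma/2}H(u)$ in $L^2(Q_T)$.
\item[(iii)] $\mathbb T_{\nu,n}\to\T$ weakly in $L^2(\R^+\times\Om)$. Weakly in $L^2(Q_T)$, $\nabla\srn\to\nabla\sro$, $\nabla\rho_n^{\gamma/2}\to\nabla\rho^{\gamma/2}$, and $\sqrt{\kappa_n}\,\mathbb S_{\kappa,n}$ converges to a field equal to $\sqrt\kappa\,\Sk$ on $\{\rho>0\}$.
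\item[(iv)] $\E(t)$ and $\int_0^\infty\DE\,dt$ are lower semicontinuous.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) At all times, $\srn$ is bounded in $H^1\subset L^6$ and in $L^{2\gamma}$. So $\rho_n(t)$ is bounded in $W^{1,3/2}\cap L^3\cap L^\gamma$, and stays in a compact subset of $L^p$ for $p<\max(3,\gamma)$. Likewise $m_n=\rho_nu_n$ stays in a ball of $L^q$, for both values of $q$ in \eqref{eq_spaces}. The Fourier coefficients of $m_n$ are equicontinuous in time by assumption, and those of $\rho_n$ are by the continuity equation. The Arzel\`a-Ascoli theorem gives limits $\rho$ and $m$ in the spaces \eqref{eq_spaces}, and $m=\rho u$ by \eqref{eq_lsc}.

(ii) By \eqref{eq_viscous}, $\nabla m_n$ is bounded in $L^1(Q_T)$. For a mollifier $\eta_\delta$ in $x$, this gives $\|m_n-\eta_\delta*m_n\|_{L^1(Q_T)}\le C\delta$. For fixed $\delta$, (i) gives $\eta_\delta*m_n\to\eta_\delta*m$ in $L^1(Q_T)$. Hence $m_n\to m$ in $L^1(Q_T)$, and we may assume that $\rho_n$ and $m_n$ converge almost everywhere. Then $u_n\to u$ almost everywhere on $\{\rho>0\}$. For $\alpha>0$ it follows that $\rho_n^\alpha H(u_n)\to\rho^\alpha H(u)$ almost everywhere, including on $\{\rho=0\}$ because $H$ is bounded. By \eqref{eq_sobolev}, $\srn$ is bounded in $L^6(Q_T)$ and $\rho_n^{\gamma/2}$ in $L^{10/3}(Q_T)$. Vitali's theorem concludes.

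(iii) All four sequences are bounded in $L^2$, and (ii) identifies the limits of the two gradients. Since $\mathbb S_{\kappa,n}$ itself is bounded in $L^2$, the last claim is clear if $\kappa=0$. If $\kappa>0$, then $\srn$ is bounded in $L^2H^2$ and converges in $L^2(Q_T)$, so $\nabla\srn$ converges strongly in $L^2(Q_T)$. Therefore
$$
\srn\,\mathbb S_{\kappa,n}=\sqrt{\kappa_n}\,\big(\srn\,\nabla^2\srn-\nabla\srn\otimes\nabla\srn\big)\longrightarrow\sro\,\Sk
$$
as distributions. This identifies the weak limit of $\mathbb S_{\kappa,n}$ on $\{\rho>0\}$.

(iv) Use \eqref{eq_lsc} and the weak lower semicontinuity of the norms in $\DE$.
\end{proof}

The equicontinuity assumption will always come from the momentum equation. If \eqref{eq_momentum} holds when tested against $\zeta$, then
\begin{equation}\label{eq_equi}
\Big|\frac d{dt}\int_\Om\rho u\cdot\zeta\,dx\Big|\le C\big(1+\|\Sigma(t)\|_{L^2}+\|f(t)\|_{L^2}+\|g(t)\|_{L^1}\big),
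\end{equation}
where $C$ depends only on $\zeta$ and the bound on $\E$.

\begin{proof}[Proof of part (3) of Theorem \ref{theo_main}]
We prove slightly more: \emph{the solutions may carry extra forces $g_n$ that tend to $0$ in $L^1(Q_T)$ for all $T<\infty$.}

By Section \ref{sec_weak}, the $(\rho_n,u_n)$ are weak solutions. The right-hand side of \eqref{eq_equi} is uniformly integrable on bounded intervals, so Lemma \ref{lemm_compact} applies. We may also assume that $\M_n\to\M$ weakly in $L^2(\R^+\times\Om)$ and that $f_n\to f$ weakly in $L^1L^2$ for each $T$. The latter uses Dunford's theorem \cite[Chapter IV, \S2]{DU}: if $X$ is a Hilbert space, a bounded and uniformly integrable subset of $L^1(0,T;X)$ is relatively weakly compact. By (i), the limit satisfies the continuity equation and takes the limiting initial values.

Let $\vfi\in C_c^\infty(\R^d)$. The functions $\vfi(y)$, $y\vfi(y)$, $\vfi'(y)$ and $y\otimes\vfi'(y)$ are bounded and continuous. Leave aside the remainders and the terms containing $f_n$ or $g_n$. Every other term of \eqref{eq_ren1} and \eqref{eq_ren2} is, up to a derivative and a convergent coefficient, a product of
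$$
\srn H(u_n)\ \text{ or }\ \rho_n^{\gamma/2}H(u_n)\qquad\text{with}\qquad\srn,\ \ \nabla\srn,\ \ \nabla\rho_n^{\gamma/2},\ \ \mathbb T_{\nu,n}\ \text{ or }\ \Sigma_n,
$$
where $H$ is one of these functions. The first factor converges strongly in $L^2(Q_T)$ and the second weakly. So these terms converge to the expected limits; the limit of $\Sigma_n$ matters only on $\{\rho>0\}$.

The term $g_n\cdot\vfi'(u_n)$ tends to $0$ in $L^1(Q_T)$. For the term containing $f_n$, put $h_n=\srn\,\vfi'(u_n)$ and $h=\sro\,\vfi'(u)$. The functions $t\mapsto\|h_n-h\|_{L^2}$ are uniformly bounded and tend to $0$ in measure on $(0,T)$. Uniform integrability gives $\int_0^T\|h_n-h\|_{L^2}\|f_n\|_{L^2}\,dt\to0$, and so $h_n\cdot f_n\to h\cdot f$ as distributions.

Thus the remainders converge as distributions. The limit satisfies \eqref{eq_K} for $\vfi\in C_c^\infty(\R^d)$, with constants $\liminf K_n(T)$ and $\liminf\Kb_n(T)$. Lemma \ref{lemm_trunc} extends this to $W^{2,\infty}(\R^d)$. The stated convergences and the remaining semicontinuity claims are in Lemma \ref{lemm_compact}.
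\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{theo_main}]
\emph{Step 1: the limit $N\to\infty$.} Fix regular data and $\eps>0$, and let $(\rho_N,u_N)$ be given by Proposition \ref{prop_galerkin}. By \eqref{eq_apriori}, the force $g_N=-\eps|w_N|^4w_N$ satisfies
\begin{equation}\label{eq_g}
\int_0^\infty\!\!\int_\Om|g_N|^{6/5}\,dx\,dt\le C_\gamma\,\eps^{1/5}M_0.
\end{equation}
Along a subsequence it has a weak limit $g_\eps$ with the same bound. We do not need to identify $g_\eps$.

For each trigonometric polynomial $\zeta$, \eqref{eq_equi} holds when $N$ is large. So Lemma \ref{lemm_compact} provides a limit $(\rho,u,\T)$ satisfying \eqref{eq_bound1}. On each $Q_T$, $\ln\rho_N$ is uniformly bounded. Hence $\ln\rho$ is bounded, and $u_N$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q_T)$. As $u_N\to u$ almost everywhere, the convergence is strong in $L^2(Q_T)$ and weak in $L^2H^1$. It follows that $\T=\sqrt{\nu\rho}\,\nabla u$, which gives \eqref{eq_viscous}, and that $\rho_Nu_N\otimes u_N\to\rho u\otimes u$ in $L^1(Q_T)$. The other terms of \eqref{eq_G2} converge by Lemma \ref{lemm_compact}. Trigonometric polynomials are dense in $C^\infty(\Om)$, so $(\rho,u)$ is a weak solution with force $g_\eps$.

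\emph{Step 2: renormalization.} This solution satisfies the assumptions of Lemma \ref{lemm_chain}. By \eqref{eq_bound1}, \eqref{eq_quantum} and the definition of $M_0$,
$$
\|\T\|_{L^2}+\|\sro u\|_{L^\infty L^2}\le C\sqrt{M_0},\qquad\|\Sigma\|_{L^2}\le C\big(\sqrt\nu+\sqrt{\kappa/\nu}\,\big)\sqrt{M_0},
$$
where the norms are taken over all times and $C$ depends only on $\gamma$. The Cauchy-Schwarz inequality in \eqref{eq_remainders}, followed by Lemma \ref{lemm_trunc}, shows that the solution is renormalized and satisfies \eqref{eq_bound2}.

\emph{Step 3: the limit $\eps\to0$.} Now take any data with $M_0<\infty$. Set $\sqrt{\rho_{0,\eps}}=\eta_\eps*\sqrt{\rho_0}+\eps$, which tends to $\sqrt{\rho_0}$ in $H^1\cap L^{2\gamma}$. Since $\rho_{0,\eps}$ is smooth and positive, we can choose a trigonometric polynomial $w_{0,\eps}$ such that $u_{0,\eps}=w_{0,\eps}-\nu\nabla\ln\rho_{0,\eps}$ satisfies
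$$
\|\sqrt{\rho_{0,\eps}}\,u_{0,\eps}-\sqrt{\rho_0}\,u_0\|_{L^2}\le\eps.
$$
Choose smooth, compactly supported $f_\eps\to f$ in $L^1(\R^+;L^2(\Om))$ and $\M_\eps\to\M$ in $L^2(\R^+\times\Om)$. These data are regular, and their size tends to $M_0$.

Steps 1 and 2 give renormalized solutions for these data, with forces $g_\eps$. By \eqref{eq_g}, $g_\eps\to0$ in $L^1(Q_T)$. Part (3), in the form proved above, yields a renormalized solution of \eqref{eq_system} for the original data. It satisfies \eqref{eq_spaces}, and it inherits \eqref{eq_bound1} and \eqref{eq_bound2} by lower semicontinuity.
\end{proof}

\appendix
\section{A priori estimates}

We prove \eqref{eq_apriori} for a smooth solution of \eqref{eq_G1}--\eqref{eq_G2}. Integrals are over $\Om$ unless stated otherwise. Set
\begin{align*}
\Hc&=\int\Big(\rho\frac{|w|^2}2+(\nu^2+\kappa)\rho\frac{|v|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big),\\
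\mathcal D&=\nu\int\Big(\rho|\nabla u|^2+\kappa\rho|\nabla v|^2+\frac4\gamma|\nabla\rho^{\gamma/2}|^2\Big).
\end{align*}
Take $\zeta=w=u+\nu v$ in \eqref{eq_G3} and use the continuity equation:
\begin{align*}
\frac d{dt}\int\rho\frac{|w|^2}2&+\int\rho(\nu\nabla u+\kappa\nabla v):(\nabla u+\nu\nabla v)+\int\nabla\rho^\gamma\cdot(u+\nu v)+\eps\int|w|^6\\
&=\int\sro f\cdot w-\sqrt\kappa\int\sro\,\M:\nabla w.
\end{align*}
The matrix $\nabla v$ is symmetric. So \eqref{eq_v}, multiplied by $v$, and the continuity equation give
$$
\frac d{dt}\int\rho\frac{|v|^2}2=\int\rho\nabla u:\nabla v,\qquad\frac d{dt}\int\frac{\rho^\gamma}{\gamma-1}=\int\nabla\rho^\gamma\cdot u.
$$
Also $\nabla\rho^\gamma\cdot v=\frac4\gamma|\nabla\rho^{\gamma/2}|^2$. Combining these identities, we obtain
$$
\frac{d\Hc}{dt}+\mathcal D+\eps\int|w|^6=\int\sro f\cdot w-\sqrt\kappa\int\sro\,\M:(\nabla u+\nu\nabla v).
$$
By Young's inequality, the right-hand side is at most
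$$
\|f\|_{L^2}\sqrt{2\Hc}+\frac12\mathcal D+\frac12\Big(\nu+\frac\kappa\nu\Big)\|\M\|_{L^2}^2.
$$
Integrate over $(0,t)$ and use $\|f\|_{L^1L^2}\sqrt{2\sup\Hc}\le\|f\|^2_{L^1L^2}+\frac12\sup\Hc$, with the supremum taken over $[0,t]$. We find
$$
\sup_{t<T}\Hc+\int_0^T\mathcal D\,dt+\eps\int_{Q_T}|w|^6\le C\Big(\Hc(0)+\|f\|^2_{L^1L^2}+\Big(\nu+\frac\kappa\nu\Big)\|\M\|^2_{L^2(Q_T)}\Big),
$$
with $C$ an absolute constant.

It remains to compare $\Hc$ with $\E$ and $\mathcal D$ with $\DE$. From $\rho|v|^2=4|\nabla\sro|^2$ and $w=u+\nu v$, we get
$$
\E\le\max(4,\gamma-1)\,\Hc,\qquad\Hc\le\max\Big(2,\frac1{\gamma-1}\Big)\E.
$$
For the dissipation we need an inequality of J\"ungel \cite{J}, which follows from one integration by parts (compare \cite{VY1}). Since $\rho v=\nabla\rho$,
$$
\int\rho|v|^4=-\int\rho\Dv(|v|^2v)\le(2+\sqrt d)\int\rho|v|^2|\nabla v|,
$$
and hence $\int\rho|v|^4\le(2+\sqrt d)^2\int\rho|\nabla v|^2$. As
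$$
\nabla\rho^{1/4}=\tfrac14\rho^{1/4}v,\qquad\nabla^2\sro=\sro\,\big(\tfrac12\nabla v+\tfrac14v\otimes v\big),\qquad|\T|^2=\nu\rho|\nabla u|^2,
$$
we conclude that $\DE\le C\mathcal D$, with $C$ depending only on $\gamma$. This proves \eqref{eq_apriori}.

\begin{thebibliography}{99}

\bibitem{AS1} P. Antonelli and S. Spirito, Global existence of finite energy weak solutions of quantum Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1161--1199.

\bibitem{AS2} P. Antonelli and S. Spirito, Global existence of weak solutions to the Navier-Stokes-Korteweg equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 39 (2022), 171--200.

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

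\bibitem{BDL} D. Bresch, B. Desjardins and C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems, \emph{Comm. Partial Differential Equations} 28 (2003), 843--868.

\bibitem{BDZ} D. Bresch, B. Desjardins and E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II. Existence of global $\kappa$-entropy solutions to the compressible Navier-Stokes systems with degenerate viscosities, \emph{J. Math. Pures Appl.} 104 (2015), 801--836.

\bibitem{BVY} D. Bresch, A. Vasseur and C. Yu, Global existence of entropy-weak solutions to the compressible Navier-Stokes equations with non-linear density dependent viscosities, \emph{J. Eur. Math. Soc.} 24 (2022), 1791--1837.

\bibitem{BM} S. Brull and F. M\'ehats, Derivation of viscous correction terms for the isothermal quantum Euler model, \emph{Z. Angew. Math. Mech.} 90 (2010), 219--230.

\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector Measures}, Mathematical Surveys 15, American Mathematical Society, 1977.

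\bibitem{GL} M. Gisclon and I. Lacroix-Violet, About the barotropic compressible quantum Navier-Stokes equations, \emph{Nonlinear Anal.} 128 (2015), 106--121.

\bibitem{GHL} Y. Gu, X. Huang and M. Lei, Large data global strong solutions to the quantum Navier-Stokes equations with degenerate viscosity, arXiv:2610.36480 (2026).

\bibitem{HMZ} X. Huang, W. Meng and X. Zhang, Global regularity of the multi-dimensional compressible Navier-Stokes-Korteweg system with large initial data, arXiv:2602.00455 (2026).

\bibitem{J} A. J\"ungel, Global weak solutions to compressible Navier-Stokes equations for quantum fluids, \emph{SIAM J. Math. Anal.} 42 (2010), 1025--1045.

\bibitem{JP} A. J\"ungel and F. Philipp, Global existence analysis for a class of compressible Navier-Stokes-Korteweg equations, arXiv:2608.14044 (2026).

\bibitem{LV} I. Lacroix-Violet and A. Vasseur, Global weak solutions to the compressible quantum Navier-Stokes equation and its semi-classical limit, \emph{J. Math. Pures Appl.} 114 (2018), 191--210. We refer to the version arXiv:1607.06646.

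\bibitem{LX} J. Li and Z. Xin, Global existence of weak solutions to the barotropic compressible Navier-Stokes flows with degenerate viscosities, arXiv:1504.06826 (2015).

\bibitem{LZZ} B. L\"u, R. Zhang and X. Zhong, Global existence of weak solutions to the compressible quantum Navier-Stokes equations with degenerate viscosity, \emph{J. Math. Phys.} 60 (2019), 121502.

\bibitem{MV} A. Mellet and A. Vasseur, On the barotropic compressible Navier-Stokes equations, \emph{Comm. Partial Differential Equations} 32 (2007), 431--452.

\bibitem{VY1} A. Vasseur and C. Yu, Global weak solutions to the compressible quantum Navier-Stokes equations with damping, \emph{SIAM J. Math. Anal.} 48 (2016), 1489--1511.

\bibitem{VY2} A. Vasseur and C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier-Stokes equations, \emph{Invent. Math.} 206 (2016), 935--974.

\end{thebibliography}

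\end{document}
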